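\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Ltensor}{\otimes^{\mathbf{L}}}
\newcommand{\DuBois}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}

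\begin{document}

\title[A short proof of inversion of adjunction]{A short proof of inversion of
adjunction for rational and Du~Bois pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kov\'acs and Schwede that the total space of a
flat projective family of pairs over a smooth base is a rational pair near a Du~Bois
fiber, provided it is a rational pair over a dense open subset of the base. The main
point is that injectivity of a pull-back map on coherent cohomology passes from the
generic fiber to any Du~Bois fiber. This follows in a few lines from the strictness of
Deligne's Hodge filtration.
\end{abstract}

\subjclass[2020]{14B05, 14B07, 14D06, 14E15}
\keywords{Du Bois pairs, rational pairs, inversion of adjunction, Hodge filtration}

\maketitle

\section{Introduction}

Rational and Du~Bois singularities are both defined by comparing the structure sheaf of
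a variety with those of smooth varieties lying over it. The first notion uses a single
resolution and the second a hyperresolution. The second class is larger, and contains
the singularities of stable degenerations. The two meet in families: a node is Du~Bois
and not rational, while each of its smoothings $xy=t^m$ has a total space with rational
singularities.

Both notions have versions for pairs, due to Koll\'ar and Kov\'acs \cite{Kov11,Kol13}.
Kov\'acs and Schwede showed that the behavior of the node persists for projective
families of pairs \cite[Theorem E and Theorem 7.1]{KS16}. In this paper we derive their
theorem directly from classical mixed Hodge theory.

We start with the only step in which the Hodge filtration appears.

\begin{theoremA}[Theorem~\ref{thm.Specialization}]
Let $X\to B$ be a flat proper morphism to a variety, $D\subseteq X$ a closed subscheme
flat over $B$, and $\pi:(Y,E)\to(X,D)$ any proper morphism of pairs. If
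\[
\pi^*:H^i(X_b,\sI_{D_b})\longrightarrow H^i(Y_b,\sI_{E_b})
\]
is injective when $b$ is the generic point of $B$, then it is injective for every closed
point $b$ such that $(X_b,D_b)$ is a Du~Bois pair.
\end{theoremA}

Nothing is assumed here about the flatness of $Y$ or the singularities of its fibers.
We may therefore take $\pi$ to be a resolution of the total space, over a base of any
dimension. Duality and Nakayama's lemma then give the main result.

\begin{theoremB}[Theorem~\ref{thm.Main}]
Let $f:X\to B$ be a flat projective morphism of varieties with reduced fibers, with $B$
smooth, and let $D\subseteq X$ be a reduced closed subscheme flat over $B$. Suppose that
$(X,D)$ is a rational pair over some nonempty open subset of $B$. If $b\in B$ is a
closed point and $(X_b,D_b)$ is a Du~Bois pair, then $(X,D)$ is a rational pair over a
neighborhood of $b$.
\end{theoremB}

This contains \cite[Theorem 7.1]{KS16} in full; see Corollary~\ref{cor.KS}.

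Let us compare the argument with the earlier ones. Schwede treated a Du~Bois Cartier
divisor with smooth complement \cite[Theorem 5.1]{Sch07}. The proof in \cite{KS16} rests
on four preparatory results: an injectivity theorem for the dual of the Du~Bois complex,
the deformation invariance of Du~Bois pairs, a theorem on the Cohen--Macaulay property
in families, and a description of the canonical sheaf of a Du~Bois pair. It then reduces
to a divisor in the base and builds a resolution adapted to that divisor. Ma, Schwede
and Shimomoto replaced the Cohen--Macaulay step by a local one, based on an injectivity
theorem for non-reduced pairs, and kept the other steps \cite[Corollary 3.10]{MSS17}.
For $D=0$, Park gave another proof \cite[Corollary 1.12]{Par23}, which combines a
deformation theorem of Kov\'acs with a description of the Du~Bois complex obtained from
mixed Hodge modules.

Our proof uses none of these results. In particular, it never considers the Du~Bois
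complex of the total space, and it works with an arbitrary thrifty resolution. It does
use the projectivity assumed in \cite{KS16}, so it does not recover the later
non-projective extensions in \cite{MSS17,Par23}.

Several of the techniques are old. Extending coherent classes from a fiber by means of
topological ones is the method of Du~Bois and Jarraud \cite{DJ74},
\cite[Th\'eor\`eme 4.6]{DB81}. Twisting by cyclic covers and then dualizing over the
base is due to Koll\'ar and Kov\'acs \cite[Section 7]{KK10}. Both were adapted to pairs
in \cite[Section 5]{KS16}. Applying Nakayama's lemma to a trace map goes back to Elkik
\cite{Elk78}. The Hodge theory of Du~Bois degenerations was studied by Steenbrink
\cite{Ste81}, and Kerr and Laza \cite[Section 9]{KL21} derive results of that kind from
inversion of adjunction, in the direction opposite to ours. What we add is Theorem~A
and the observation that it suffices.

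\section{Definitions and standard facts}

\subsection{Notation}

Unless stated otherwise, schemes are separated and of finite type over $\bC$, and
varieties are integral. A \emph{pair} $(X,D)$ is a scheme with a closed subscheme, whose
ideal sheaf is written $\sI_D$. A \emph{morphism of pairs} $\pi:(Y,E)\to(X,D)$ is a
morphism $Y\to X$ with $E\subseteq\pi^{-1}(D)$ as schemes. It induces a map
$\sI_D\to\bR\pi_*\sI_E$. Fibers are scheme-theoretic, and $\sI_{D_b}$ is the ideal of
$D_b$ in $X_b$. For a sheaf or complex on the base, the subscript $b$ denotes the stalk.

\subsection{Rational pairs}

Let $X$ be a normal variety and $D$ a reduced divisor. Let $\pi:Y\to X$ be a resolution
and $E$ the strict transform of $D$. One calls $\pi$ \emph{thrifty} if $E$ has simple
normal crossings (snc), $\pi$ is a local isomorphism at the generic points of the strata
of $(Y,E)$, and $\pi$ is an isomorphism over the generic points of the strata of the snc
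locus of $(X,D)$. We count $Y$ itself among the strata. Thrifty resolutions exist: take a
log resolution that is an isomorphism over the snc locus.

\begin{definition}[{\cite[Section 2.5]{Kol13}}]\label{def.Rational}
The pair $(X,D)$ is \emph{rational} if, for some thrifty resolution, the natural map
\[
\theta:\sI_D\longrightarrow\bR\pi_*\sO_Y(-E)
\]
is a quasi-isomorphism and $R^i\pi_*\omega_Y(E)=0$ for all $i>0$.
\end{definition}

If these conditions hold for one thrifty resolution, they hold for all
\cite[Corollary 2.86]{Kol13}. In particular, rationality is a local property. The second
condition is well known to be automatic (cf.\ \cite[Theorem 2.5]{KS16}), and we recall
why.

\begin{lemma}\label{lem.GR}
Let $E$ be an snc divisor on a smooth variety $Y$, and let $\pi:Y\to X$ be a proper
morphism that maps each stratum of $(Y,E)$ birationally onto its image. Then
$R^i\pi_*\omega_Y(E)=0$ for $i>0$.
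\end{lemma}

\begin{proof}
For $E=0$ this is Grauert--Riemenschneider vanishing \cite{GR70}. Otherwise write
$E=E_1+E_2$ with $E_1$ irreducible, and use the sequence
\[
0\to\omega_Y(E_2)\to\omega_Y(E)\to\omega_{E_1}(E_2|_{E_1})\to0
\]
together with induction, first on $\dim Y$ and then on the number of components of $E$.
\end{proof}

\subsection{Du Bois pairs}

For a pair $(T,Z)$, the complex $\DuBois{T,Z}$ is the cone of
$\DuBois{T}\to\DuBois{Z}$ shifted by $[-1]$. Here $\DuBois{T}$ is the derived direct
image of the structure sheaf of a hyperresolution of $T_{\mathrm{red}}$. The pair is
\emph{Du~Bois} if the natural map $\sI_Z\to\DuBois{T,Z}$ is a quasi-isomorphism
\cite[Definition 3.13]{Kov11}.

Let $\bC_{T\setminus Z}$ be the extension by zero to $T^{\an}$ of the constant sheaf on
the complement of $Z$. It is a subsheaf of $\sI_Z^{\an}$, and its cohomology is the
relative singular cohomology $H^i(T,Z;\bC)$. When $T$ is proper, the inclusion and GAGA
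give a map
\[
\lambda:H^i(T,Z;\bC)\longrightarrow H^i(T,\sI_Z)
\]
that commutes with pull-back along morphisms of proper pairs. Write $F^\bullet$ for the
Hodge filtration of Deligne's mixed Hodge structure on $H^i(T,Z;\bC)$. We use two facts
about proper pairs.

\begin{enumerate}
\item[(H1)] Pull-back along a morphism of pairs is a morphism of mixed Hodge structures
\cite[8.3.8]{Del74}, and so is strict for $F^\bullet$ \cite[Th\'eor\`eme 2.3.5]{Del71}.
Thus if $\pi^*\alpha\in F^1$, then $\pi^*\alpha=\pi^*\beta$ for some $\beta\in F^1$.
\item[(H2)] The composite of $\lambda$ with
$H^i(T,\sI_Z)\to\mathbb{H}^i(T,\DuBois{T,Z})$ is surjective with kernel $F^1$. Thus
$\ker\lambda\subseteq F^1$ always holds, and if $(T,Z)$ is Du~Bois, then $\lambda$ is
surjective with kernel exactly $F^1$.
\end{enumerate}

Fact (H2) is the degree zero part of the degeneration of the Hodge-to-de~Rham spectral
sequence. See \cite[Th\'eor\`eme 4.5]{DB81}, and for pairs \cite[Theorem 4.1]{Kov11} or
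\cite[Section 3]{Fuj17}. It requires no reducedness, because the composite in question
is unchanged when $T$ and $Z$ are replaced by their reductions.

We also need the standard fact that general cyclic covers preserve Du~Bois pairs.

\begin{lemma}[{cf.\ \cite[Corollary 6.21]{Kol13}}]\label{lem.Cyclic}
Let $(T,Z)$ be a Du~Bois pair with $T\subseteq\bP^N$, and let
$\nu:T'=\Spec_T\bigoplus_{a=0}^{m-1}\sO_T(-a)\to T$ be the cyclic cover defined by a
general form $\sigma$ of degree $m$. Then $(T',\nu^{-1}Z)$ is a Du~Bois pair.
\end{lemma}

\begin{proof}
Put $Z'=\nu^{-1}Z$ and choose compatible cubical hyperresolutions of $Z$ and $T$. By
Bertini's theorem, $\sigma$ cuts out a smooth (possibly empty) divisor on each of their
finitely many terms. These terms therefore stay smooth after base change by $\nu$, and
they form hyperresolutions of $Z'$ and $T'$. By flat base change, the map
$\sI_{Z'}\to\DuBois{T',Z'}$ is the pull-back by $\nu$ of the quasi-isomorphism
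$\sI_Z\to\DuBois{T,Z}$.
\end{proof}

\section{A specialization theorem}

From now on $b$ is a closed point of a variety $B$. We put $R=\sO_{B,b}$ and write $K$
for its fraction field, $k$ for its residue field, and $R^{\an}$ for the local ring of
$B^{\an}$ at $b$.

Part (a) below is the theorem of Du~Bois and Jarraud for pairs (cf.\
\cite[Theorem 5.1]{KS16}). It is read off from the same diagram as part (b).

\begin{theorem}\label{thm.Specialization}
Let $f:X\to B$ be flat and proper, and let $D\subseteq X$ be a closed subscheme flat over
$B$ such that $(X_b,D_b)$ is a Du~Bois pair. Let $\pi:(Y,E)\to(X,D)$ be a proper
morphism of pairs, put $g=f\circ\pi$, and let
\[
\varphi:P=(\bR f_*\sI_D)_b\longrightarrow Q=(\bR g_*\sI_E)_b
\]
be the induced map of complexes of $R$-modules. Then for every $i$:
\begin{enumerate}
\item[(a)] $H^i(P)$ is a free $R$-module.
\item[(b)] If $H^i(\varphi)\otimes K$ is injective, then so are
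$\pi^*:H^i(X_b,\sI_{D_b})\to H^i(Y_b,\sI_{E_b})$ and $H^i(\varphi\Ltensor k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply $(R^if^{\an}_*\,-)_b$ to the maps
$\bC_{X\setminus D}\to\sI_D^{\an}\to\sI_{D_b}^{\an}$, and do the same on $Y$. By
topological proper base change and relative GAGA \cite[XII, Th\'eor\`eme 4.2]{SGA1}, we
obtain a commutative diagram
\[
\xymatrix@C=3em{
H^i(X_b,D_b;\bC)\ar[r]^-{\ell}\ar[d]_{\pi^*}
  & H^i(P)\otimes_RR^{\an}\ar[r]^-{r}\ar[d]^{H^i(\varphi)\otimes1}
  & H^i(X_b,\sI_{D_b})\ar[d]^{\pi^*}\\
H^i(Y_b,E_b;\bC)\ar[r]
  & H^i(Q)\otimes_RR^{\an}\ar[r]
  & H^i(Y_b,\sI_{E_b})
}
\]
in which each row composes to $\lambda$.

(a) Since $X$ and $D$ are flat over $B$, so is $\sI_D$, and $\sI_D|_{X_b}=\sI_{D_b}$. By
(H2) the map $r$ is surjective. It factors through the base change map
$H^i(P)\otimes k\to H^i(X_b,\sI_{D_b})$, which is therefore surjective for every $i$.
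Cohomology and base change (\cite[III.12.11]{Har77}, \cite[7.7]{EGA3}) now shows that
every $H^i(P)$ is free.

(b) By (a), the generically injective map $H^i(\varphi)$ is injective. Since $R^{\an}$ is
flat over $R$, the middle vertical arrow is injective too.

Let $u\in H^i(X_b,\sI_{D_b})$ satisfy $\pi^*u=0$. By (H2) we may write
$u=\lambda(\alpha)$. Then $\lambda(\pi^*\alpha)=0$, so (H2) for $(Y_b,E_b)$ gives
$\pi^*\alpha\in F^1$. By (H1) there is $\beta\in F^1H^i(X_b,D_b;\bC)$ with
$\pi^*(\alpha-\beta)=0$. The left square and the injectivity of the middle arrow force
$\ell(\alpha-\beta)=0$. Finally $\lambda(\beta)=0$ because $(X_b,D_b)$ is Du~Bois, so
\[
u=\lambda(\alpha-\beta)=r\bigl(\ell(\alpha-\beta)\bigr)=0.
\]

For the last assertion, flatness of $\sI_D$ gives
$P\Ltensor k\simeq\bR\Gamma(X_b,\sI_{D_b})$. Under this identification the map just shown
to be injective is the composite of $H^i(\varphi\Ltensor k)$ with the base change map
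$H^i(Q\Ltensor k)\to H^i(Y_b,\sI_{E_b})$. Hence $H^i(\varphi\Ltensor k)$ is injective.
\end{proof}

\section{Inversion of adjunction for pairs}

\begin{theorem}\label{thm.Main}
Let $f:X\to B$ be a flat projective morphism of varieties with reduced fibers, with $B$
smooth, and let $D\subseteq X$ be a reduced closed subscheme flat over $B$. Suppose that
$(X,D)$ is a rational pair over a nonempty open set $U\subseteq B$. If $b\in B$ is a
closed point and $(X_b,D_b)$ is a Du~Bois pair, then $(X,D)$ is a rational pair over a
neighborhood of $b$.
\end{theorem}

We first check that Definition~\ref{def.Rational} applies to $(X,D)$.

\begin{lemma}\label{lem.Normal}
In the situation of Theorem~\ref{thm.Main}, $X$ is normal and $D$ is a divisor.
\end{lemma}

\begin{proof}
Let $x\in X$ and $s=f(x)$. If $s\in U$, then $\sO_{X,x}$ is normal. Suppose that
$s\notin U$, so that $\depth\sO_{B,s}\geq1$. The reduced ring $\sO_{X_s,x}$ is either a
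field or of positive depth. By flatness, $\sO_{X,x}$ is regular in the first case and has
depth at least $2$ in the second. So $X$ is normal by Serre's criterion. Since $D$ is
flat over $B$, each of its components meets $f^{-1}(U)$ and hence has codimension one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Main}]
Shrinking $B$ around $b$, we may assume that $B$ is affine, $\omega_B\simeq\sO_B$, and
$X\subseteq\bP^N_B$. Let $\pi:(Y,E)\to(X,D)$ be any thrifty resolution, and put
$g=f\circ\pi$ and $n=\dim X-\dim B$. The map $\theta:\sI_D\to\bR\pi_*\sO_Y(-E)$ is a
quasi-isomorphism over $U$. By Lemma~\ref{lem.GR}, it is enough to prove that it is one
over a neighborhood of $b$.

For $j\in\bZ$, twisting $\theta$ by $\sO_X(-j)$ and pushing forward gives a map
\[
\varphi_j:P_j=\bigl(\bR f_*(\sI_D(-j))\bigr)_b\longrightarrow
Q_j=\bigl(\bR g_*(\sO_Y(-E)\otimes\pi^*\sO_X(-j))\bigr)_b,
\]
and $\varphi_j\otimes K$ is a quasi-isomorphism. Both complexes are perfect, since $R$ is
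regular.

\begin{claim}\label{clm.Injective}
For all $j\geq0$ and all $i$, the module $H^i(P_j)$ is free and the map
$H^i(\varphi_j\Ltensor k)$ is injective.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm.Injective}]
Choose $m>j$, and let $X'=\Spec_X\bigoplus_{a=0}^{m-1}\sO_X(-a)$ be the cyclic cover
defined by a general form of degree $m$ with complex coefficients. Let $D'$, $Y'$ and
$E'$ be the base changes of $D$, $Y$ and $E$ along the finite flat map $X'\to X$. Then
$X'$ and $D'$ are flat over $B$, and $(X'_b,D'_b)$ is Du~Bois by Lemma~\ref{lem.Cyclic}.
By the projection formula, the map $\varphi$ attached to $(Y',E')\to(X',D')$ in
Theorem~\ref{thm.Specialization} is $\bigoplus_{a=0}^{m-1}\varphi_a$. Apply that theorem
and pass to the summand $a=j$.
\end{proof}

\begin{claim}\label{clm.Iso}
For $j\gg0$, the map $\varphi_j$ is a quasi-isomorphism.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm.Iso}]
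Write $(-)^\vee=\bR\Hom_R(-,R)$. As $Y$ and $B$ are smooth, $g^!\sO_B\simeq\omega_Y[n]$.
Grothendieck duality for $g$ \cite{Har66} and Lemma~\ref{lem.GR} give
\[
Q_j^\vee\simeq\bigl(\bR g_*(\omega_Y(E)\otimes\pi^*\sO_X(j))\bigr)_b[n]
\simeq\bigl(\bR f_*(\pi_*\omega_Y(E)\otimes\sO_X(j))\bigr)_b[n].
\]
For $j\gg0$, Serre vanishing shows that this is $M[n]$ for a single module $M$. Moreover
$M$ is torsion-free, because it is a stalk of the direct image of a line bundle on the
variety $Y$, which dominates $B$.

It follows that $P_j\otimes K\simeq Q_j\otimes K$ has cohomology only in degree $n$. The
modules $H^i(P_j)$ are free, so the same is true of $P_j$, and $P_j^\vee\simeq G[n]$ for
a finite free module $G$. Thus $\varphi_j^\vee$ is just a homomorphism of modules
\[
\psi:M\longrightarrow G.
\]
It is injective, since $M$ is torsion-free and $\psi\otimes K$ is an isomorphism. The map
$\psi\otimes k=H^{-n}(\varphi_j^\vee\Ltensor k)$ is the transpose of
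$H^n(\varphi_j\Ltensor k)$, so it is surjective by Claim~\ref{clm.Injective}. By
Nakayama's lemma $\psi$ is surjective. Hence $\varphi_j^\vee$ is a quasi-isomorphism,
and so is $\varphi_j$.
\end{proof}

Let $\sC$ be the cone of $\theta$. Claim~\ref{clm.Iso} says that
$(\bR f_*(\sC(l)))_b=0$ for all $l\ll0$. Tensoring the Koszul exact sequence
\[
0\to\sO_X(-N-1)\to\cdots\to\sO_X(-1)^{\oplus(N+1)}\to\sO_X\to0
\]
with $\sC(l)$, we see by ascending induction that this vanishing holds for every
$l\in\bZ$. For $l\gg0$ all the sheaves $\sH^i(\sC)(l)$ are $f_*$-acyclic and globally
generated. Acyclicity gives $f_*(\sH^i(\sC)(l))=R^if_*(\sC(l))$, which is zero near $b$.
Global generation then gives $\sH^i(\sC)=0$ over a neighborhood of $b$, as required.
\end{proof}

The theorem of Kov\'acs and Schwede follows. To match their conventions, in the next
statement we allow the base to be a localization of a scheme of finite type over $\bC$.

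\begin{corollary}[{\cite[Theorem 7.1]{KS16}}]\label{cor.KS}
Let $B$ be smooth and connected, and let $f:X\to B$ be flat and projective with
geometrically integral fibers. Let $D\subseteq X$ be a reduced closed subscheme of
codimension one, flat over $B$. Let $A\subsetneq B$ be closed and put $H=f^{-1}(A)$. If
$(X\setminus H,D\setminus H)$ is a rational pair and $(X_s,D_s)$ is a Du~Bois pair for
all $s\in A$, then $(X,D)$ is a rational pair.
\end{corollary}

\begin{proof}
The scheme $X$ is integral, being flat over $B$ with integral generic fiber. If $B$ is of
finite type, apply Theorem~\ref{thm.Main} with $U=B\setminus A$ at each closed point
of~$A$.

If $B$ is a localization, spread out $f$, $D$ and a thrifty resolution of the generic
fiber. This gives a family over a smooth variety $B_0$ that has the properties required
in Theorem~\ref{thm.Main} and is rational over a nonempty open set. Let $s\in A$, and let
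$S$ be an affine dense open subset of the closure of $s$ in $B_0$. The generic fiber of
the proper family $(X_S,D_S)\to S$ is Du~Bois, so after shrinking $S$ the pair
$(X_S,D_S)$ is Du~Bois. A Du~Bois pair remains so on restriction to a general member of a
base point free linear system \cite[Proposition 3.18]{Kov11}. Cutting $S$ by general
hyperplanes therefore produces a closed point $b\in S$ with Du~Bois fiber.
Theorem~\ref{thm.Main} gives rationality over a neighborhood of $b$ in $B_0$, and any
such neighborhood contains $s$.
\end{proof}

We close with the case $D=0$. Here the reducedness hypothesis of Theorem~\ref{thm.Main}
holds automatically near $b$, since a Du~Bois scheme is reduced and geometric reducedness
of fibers is an open condition in flat proper families.

\begin{corollary}
Let $f:X\to B$ be a flat projective morphism of varieties with $B$ smooth, and suppose
that $X$ has rational singularities over a nonempty open subset of $B$. Then $X$ has
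rational singularities near every closed fiber that has Du~Bois singularities. \qed
\end{corollary}

\end{document}
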